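\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\Alg}{\mathbf{Alg}(\Sigma,E)}
\newcommand{\Span}{\mathbf{Span}(Q)}
\newcommand{\ASpan}{\mathbf{Span}_{(\Sigma,E)}(Q)}
\newcommand{\ARel}{\mathbf{Rel}_{(\Sigma,E)}(Q)}
\newcommand{\wto}[1]{\xrightarrow{\,#1\,}}
\newcommand{\define}[1]{\textbf{#1}}
\allowdisplaybreaks

\title{Generalized Relations via Weighted Spans:\\ A Short Proof of the Hypergraph Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

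\begin{abstract}
Marsden and Genovese build models of process theories from binary relations by varying the truth values, the algebraic structure, the ambient topos and the treatment of proof witnesses. Their main theorem says that the resulting categories, of relations and of spans, are hypergraph categories. They prove it by checking the two families separately.

We give a short, self-contained proof in which the axioms are checked only once. This is done for spans weighted in a commutative monoid, where it takes only changes of variables. Algebraic spans are closed under the operations, and algebraic relations are their images under a surjection that preserves the operations, so both inherit every axiom. The same surjection handles order enrichment and changes of parameters.
\end{abstract}

\section{Introduction}
A process theory needs a category in which its diagrams can be interpreted. If wires are allowed to split and merge, the appropriate notion is a hypergraph category. Marsden and Genovese~\cite{MG} provide a large supply of these, motivated by models of language and cognition. Two of their examples show the range of the construction.

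In the first, objects are convex spaces, and a relation must be closed under mixtures of related pairs. In the second, a relation assigns a cost $M(a,b)\in[0,\infty]$ to each pair of points, and composition looks for the cheapest intermediate stop:
\[
(N\circ M)(a,c)=\inf_b\,\bigl(M(a,b)+N(b,c)\bigr).
\]
Their general construction combines the two features. It takes truth values in any commutative quantale, allows any finitary algebraic structure, and works in any topos. There is also a proof relevant version, in which relations are replaced by spans.

The second example suggests how to shorten the proof that these are hypergraph categories. A relation is a table of best prices, whereas a span is a list of individual routes, each with its cost. Lists are easier to compose: we pair up the routes that meet and add their costs, without taking any infimum. Moreover, every table comes from a list, namely the list with one route for each entry. So an equation that holds for all lists also holds for all tables.

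This leaves three questions. Why do lists satisfy the axioms? Why do the operations respect algebraic structure? Why does the passage to tables respect both? Each has a brief answer, and our contributions are as follows.
\begin{itemize}
\item We reprove the main theorem of~\cite{MG} with its hypotheses unchanged. It has three parts, Theorems III.7, IV.3 and IV.8 there, which are theorems~\ref{thm:rel}, \ref{thm:span} and~\ref{thm:aspan} here.
\item No hypergraph axiom is checked for relations. They all follow from proposition~\ref{prop:V}, which also shows that the operations preserve algebraic relations.
\item As a supplement, sections~\ref{sec:order} and~\ref{sec:change} recover the order enrichment and the commuting hypercube of~\cite{MG} by the same method.
\end{itemize}
The complete proof of the main theorem is appendix~\ref{app:main}. It assumes no earlier result about categories of spans or relations.

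\subsection*{Related Work}
The definitions and theorems are those of~\cite{MG}, and are developed further in~\cite{Genovese,CGLMT}. Also from~\cite{MG} are the use of graphs to import the coherence and comonoid laws, the relabelling rule~\eqref{eq:relabel}, and the map $V$ from spans to relations. There, $V$ is introduced after both categories have been constructed, one by calculations with joins and the other through eight lemmas on spans. Our change is to use $V$ to construct the category of relations, and to calculate with the witnesses of a span instead of its pullback projections.

The hypergraph structure of ordinary spans, and the view of ordinary relations as a quotient of spans, are classical; see~\cite{CW,FZ}. Theorem~\ref{thm:span} is also an instance of Fong's theorem on decorated cospans~\cite[Theorem 3.4]{Fong15}, applied to $\E^{op}$ and the functor $\E(-,Q)$. That theorem builds on the undecorated case and needs its own appendix of verifications, so we argue directly. The device of carrying axioms along a surjection is likewise not ours: Fong uses it to pass from cospans to corelations~\cite{Fong18}.

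Matrices over a quantale or semiring, indexed by sets, are familiar models~\cite{AH,Kissinger}. There are also general constructions of such categories, from monoidal bifibrations~\cite{Shulman} and from algebras for cospans~\cite{FS}. To use these one must verify their hypotheses and then rely on a general theorem that checks the axioms. We need neither step.

\section{Mathematical Background}
We calculate with elements. In a finitely complete category, an element of $X$ is a morphism into $X$ from an arbitrary object. Elements of a product are pairs, and elements of a pullback are pairs satisfying an equation. By the Yoneda lemma, a bijection on elements given by tupling, projecting and applying morphisms is an isomorphism. In a topos, statements involving $\exists$, $\leq$ or $\bigvee$ are read in the internal language~\cite{Johnstone}. Our arguments use neither excluded middle nor choice.

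A \define{variety} $(\Sigma,E)$ consists of finitary operation symbols and equations. Its algebras in $\E$ form a category $\Alg$, whose finite products are computed componentwise. Monoids are written multiplicatively, with unit $k$. In a partially ordered monoid, multiplication is required to be monotone.

\begin{definition}[Quantale]
A \define{commutative quantale} is a commutative monoid $Q$ with a partial order that has all joins, such that $p\cdot\bigvee U=\bigvee\{p\cdot q\mid q\in U\}$.
\end{definition}

A quantale is in particular a partially ordered monoid. A join lies below $q$ exactly when all its terms do, so a join of joins may be written as a single join. Distributing twice gives
\begin{equation}\label{eq:dist}
\bigvee_{x:\,\varphi(x)}p_x\;\cdot\bigvee_{y:\,\psi(y)}q_y
\;=\bigvee_{x,y:\,\varphi(x)\wedge\psi(y)}p_x\cdot q_y .
\end{equation}

\begin{definition}[Hypergraph Category]
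A symmetric monoidal category is a \define{hypergraph category} when each object is given a cocommutative comonoid $(\delta,\epsilon)$ and a commutative monoid $(\mu,\eta)$, compatible with tensor products and the unit object, for which the Frobenius and special laws hold:
\begin{gather*}
(\mu\otimes1)\circ(1\otimes\delta)=\delta\circ\mu=(1\otimes\mu)\circ(\delta\otimes1),\\
\mu\circ\delta=1 .
\end{gather*}
Associators are suppressed in these equations.
\end{definition}

All the categories below get their structure in the same way. We start with a category $\C$ with chosen finite products, and a collection $\Hy(A,B)$ for each pair of its objects. These carry \define{four operations}: composition $S\circ R$, tensor $R\otimes S$, converse $R^\circ$, and the graph $u_\circ$ of a morphism $u$ of $\C$.

\begin{definition}\label{def:over}
We call $\Hy$ a \define{hypergraph category over $\C$} if these operations make it a hypergraph category in which
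\begin{itemize}
\item the tensor of objects is their product, and the identities and coherence isomorphisms are the graphs of those in $\C$;
\item $\delta$ and $\epsilon$ are the graphs of the diagonal $A\to A\times A$ and of $A\to1$, and $\mu=\delta^\circ$, $\eta=\epsilon^\circ$;
\item graph and converse are strict symmetric monoidal functors $\C\to\Hy$ and $\Hy^{op}\to\Hy$, and $R^{\circ\circ}=R$.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:eq}
Every requirement in definition~\ref{def:over} is an \emph{equation} between expressions built from variables by the four operations. This includes the invertibility of the coherence maps, since their inverses are graphs too.
\end{remark}

\section{Relations}
Let $Q$ be a commutative quantale in a topos $\E$.

\begin{definition}[$Q$-relation]
A \define{$Q$-relation} $M:A\to B$ is a morphism $A\times B\to Q$ of $\E$. The four operations are
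\begin{align*}
(N\circ M)(a,c)&=\textstyle\bigvee_b M(a,b)\cdot N(b,c),\\
(M\otimes N)((a,c),(b,d))&=M(a,b)\cdot N(c,d),\\
M^\circ(b,a)&=M(a,b),\\
u_\circ(a,b)&=\textstyle\bigvee\{k\mid ua=b\}.
\end{align*}
\end{definition}

We abbreviate $\sigma(a_1,\dots,a_n)$ to $\sigma(a_j)_j$. Empty products are $k$, so constants need no separate treatment.

\begin{definition}[Algebraic $Q$-relation]
A $Q$-relation $M$ between $(\Sigma,E)$-algebras is \define{algebraic} if, for each $\sigma\in\Sigma$,
\[
\textstyle\prod_j M(a_j,b_j)\leq M\bigl(\sigma(a_j)_j,\sigma(b_j)_j\bigr).
\]
The algebras and algebraic $Q$-relations are denoted $\ARel$.
\end{definition}

\begin{theorem}\label{thm:rel}
For every topos $\E$, variety $(\Sigma,E)$ and commutative quantale $Q$ in $\E$, the four operations make $\ARel$ a hypergraph category over $\Alg$.
\end{theorem}

\begin{example}
Take $\E=\mathbf{Set}$. Boolean truth values and the variety of convex algebras give the first example of the introduction. The empty variety and the quantale $([0,\infty],\geq,+,0)$ give the second.
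\end{example}

We will deduce theorem~\ref{thm:rel} from its analogue for spans.

\section{Spans}
Let $Q$ be a commutative monoid in a finitely complete category $\E$.

\begin{definition}[$Q$-span]
A \define{$Q$-span} $R:A\to B$ is an object $X$ of \define{witnesses}, with legs $f:X\to A$ and $g:X\to B$ and a weight $\chi:X\to Q$. We write it as a family of weighted arrows,
\[
R=\bigl[fx\wto{\chi x}gx\bigm| x\in X\bigr].
\]
Two $Q$-spans are identified if they differ by a \define{reindexing}, that is, an isomorphism of witnesses commuting with legs and weights. The objects of $\E$ and the $Q$-spans are denoted $\Span$.
\end{definition}

We use the letters $f,g,\chi$ for every span. The variable shows which span is meant: $x,y,z$ are witnesses of $R,S,T$ respectively. We list only the equations that constrain the variables, and an unlabelled arrow has weight $k$. The four operations are then
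\begin{align*}
S\circ R&=\bigl[fx\wto{\chi x\cdot\chi y}gy\bigm| gx=fy\bigr],\\
R\otimes S&=\bigl[(fx,fy)\wto{\chi x\cdot\chi y}(gx,gy)\bigr],\\
R^\circ&=\bigl[gx\wto{\chi x}fx\bigr],\\
u_\circ&=\bigl[a\to ua\bigr].
\end{align*}
They are well defined, since reindexings of $R$ and $S$ act componentwise on the pairs $(x,y)$.

\begin{theorem}\label{thm:span}
For every finitely complete category $\E$ and commutative monoid $Q$ in $\E$, the four operations make $\Span$ a hypergraph category over $\E$.
\end{theorem}

Now suppose that $\E$ is a topos and that $Q$ is partially ordered.

\begin{definition}[Algebraic $Q$-span]
Let $R$ be a $Q$-span between $(\Sigma,E)$-algebras, and let $\sigma\in\Sigma$ be $n$-ary. A witness $x$ is a \define{$\sigma$-combination} of witnesses $x_1,\dots,x_n$ if
\[
fx=\sigma(fx_j)_j,\quad gx=\sigma(gx_j)_j,\quad \textstyle\prod_j\chi x_j\leq\chi x .
\]
We call $R$ \define{algebraic} if, for each $\sigma$, every such tuple has a $\sigma$-combination. This is unaffected by reindexing. The algebras and algebraic $Q$-spans are denoted $\ASpan$.
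\end{definition}

\begin{theorem}\label{thm:aspan}
For every topos $\E$, variety $(\Sigma,E)$ and partially ordered commutative monoid $Q$ in $\E$, the four operations make $\ASpan$ a hypergraph category over $\Alg$.
\end{theorem}

\section{From Spans to Relations}
Let $Q$ again be a commutative quantale. A span $R$ determines a relation by joining the weights of parallel arrows, and a relation $M$ determines a span by listing its entries:
\begin{align*}
VR(a,b)&=\textstyle\bigvee\{\chi x\mid fx=a,\ gx=b\},\\
\widehat M&=\bigl[a\wto{M(a,b)}b\bigm|(a,b)\in A\times B\bigr].
\end{align*}
Reindexing $R$ does not change $VR$.

\begin{proposition}\label{prop:V}
The map $V$ preserves the four operations, and $V\widehat M=M$. If $R$ is algebraic then so is $VR$, and if $M$ is algebraic then so is $\widehat M$.
\end{proposition}

The statement does not presuppose that relations form a category. Nor do we need $M\mapsto\widehat M$ to be a functor, which in general it is not. Its only role is to show that $V$ is surjective.

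\section{Order Enrichment}\label{sec:order}
The main theorem does not depend on this section or the next.

\begin{definition}
Relations are ordered pointwise. For parallel spans, $R\subseteq R'$ means that there is a monomorphism $m$ from the witnesses of $R$ to those of $R'$ that commutes with the legs and satisfies $\chi x\leq\chi(mx)$.
\end{definition}

\begin{theorem}\label{thm:order}
This is a preorder on $\ASpan$ and a partial order on $\ARel$. Composition, tensor, converse and $V$ are monotone.
\end{theorem}

\section{Changing the Parameters}\label{sec:change}
A change of algebraic structure may copy or discard variables, and the weights must allow for this.

\begin{definition}
Every span is \define{linear}. A span is \define{affine} if $\chi x\cdot\chi x'\leq\chi x$ for all witnesses $x,x'$, \define{relevant} if $\chi x\leq\chi x\cdot\chi x$ for all $x$, and \define{cartesian} if both hold. A relation $M$ belongs to one of these classes when $\widehat M$ does. A term is linear, affine or relevant if each of its listed variables occurs exactly once, at most once or at least once, respectively. Every term is cartesian.
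\end{definition}

There are three changes to consider.
\begin{itemize}
\item A homomorphism $h:Q\to Q'$, of partially ordered monoids for spans and of quantales for relations. It acts by $h^*(X,f,g,\chi)=(X,f,g,h\chi)$ and $h^*M=hM$.
\item An interpretation $i:(\Sigma_1,E_1)\to(\Sigma_2,E_2)$. This assigns to each $n$-ary operation of $\Sigma_1$ a $\Sigma_2$-term in $n$ variables, in such a way that $E_2$ proves the translation of $E_1$. It belongs to a class when all these terms do. It turns a $(\Sigma_2,E_2)$-algebra $A$ into a $(\Sigma_1,E_1)$-algebra $i^*A$ with the same carrier, and leaves spans and relations unchanged.
\item A logical functor $L:\E\to\mathcal F$, meaning one that preserves finite limits, exponentials and the subobject classifier. It acts by $L^*A=LA$, $L^*(X,f,g,\chi)=(LX,Lf,Lg,L\chi)$ and $L^*M=LM\circ\kappa$. Here $\kappa:LA\times LB\to L(A\times B)$ is the canonical isomorphism, and truth values are now taken in $LQ$.
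\end{itemize}
We use the standard fact that a logical functor preserves the interpretation of every term and formula of the internal language, up to the canonical isomorphisms of types~\cite[Chapter D4]{Johnstone}. In particular it preserves algebras, ordered monoids and quantales, and their homomorphisms.

\begin{theorem}\label{thm:change}
Fix one of the four classes, and admit only spans, relations and interpretations in that class. Then theorems~\ref{thm:rel} and~\ref{thm:aspan} still hold. On both spans and relations, $h^*$, $i^*$ and $L^*$ are monotone symmetric monoidal functors preserving graphs and converses, and the first two are strict. They depend covariantly on $h$ and $L$, contravariantly on $i$, and satisfy
\[
h^*i^*=i^*h^*,\qquad L^*h^*=(Lh)^*L^*,\qquad L^*i^*=i^*L^*.
\]
For quantales and their homomorphisms, all three commute with $V$.
\end{theorem}

These commutation laws are the faces of the hypercube in~\cite[Theorem X.1]{MG}.

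\section{Conclusion}
The hypergraph structure of generalized relations can be obtained in three steps, each using a different hypothesis. Finite limits and the commutative monoid laws give the axioms for spans. Monotonicity of multiplication lets us restrict to algebraic spans. Distributivity over joins carries the result to relations. Only the last step uses the power objects of a topos. The second uses just conjunction and existential quantification, so the proof of theorem~\ref{thm:aspan} applies unchanged in any regular category.

\begin{thebibliography}{12}
\bibitem{MG} D.~Marsden and F.~Genovese, ``Custom hypergraph categories via generalized relations,'' in \emph{CALCO 2017}, LIPIcs, vol.~72, pp.~17:1--17:16. Theorem numbers refer to the March 2017 preprint, arXiv:1703.01204.
\bibitem{Genovese} F.~R. Genovese, ``Generalized relations for compositional models of meaning,'' D.Phil. thesis, University of Oxford, 2017.
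\bibitem{CGLMT} B.~Coecke, F.~Genovese, M.~Lewis, D.~Marsden and A.~Toumi, ``Generalized relations in linguistics \& cognition,'' \emph{Theoret. Comput. Sci.}, vol.~752, pp.~104--115, 2018.
\bibitem{CW} A.~Carboni and R.~F.~C. Walters, ``Cartesian bicategories I,'' \emph{J. Pure Appl. Algebra}, vol.~49, pp.~11--32, 1987.
\bibitem{FZ} B.~Fong and F.~Zanasi, ``Universal constructions for (co)relations: categories, monoidal categories, and props,'' arXiv:1710.03894.
\bibitem{Fong15} B.~Fong, ``Decorated cospans,'' \emph{Theory Appl. Categ.}, vol.~30, 2015. arXiv:1502.00872.
\bibitem{Fong18} B.~Fong, ``Decorated corelations,'' \emph{Theory Appl. Categ.}, vol.~33, 2018. arXiv:1703.09888.
\bibitem{AH} S.~Abramsky and C.~Heunen, ``H*-algebras and nonunital Frobenius algebras: first steps in infinite-dimensional categorical quantum mechanics,'' arXiv:1011.6123.
\bibitem{Kissinger} A.~Kissinger, ``Finite matrices are complete for (dagger-)hypergraph categories,'' arXiv:1406.5942.
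\bibitem{Shulman} M.~Shulman, ``Framed bicategories and monoidal fibrations,'' \emph{Theory Appl. Categ.}, vol.~20, pp.~650--738, 2008.
\bibitem{FS} B.~Fong and D.~I. Spivak, ``Hypergraph categories,'' \emph{J. Pure Appl. Algebra}, vol.~223, 2019. arXiv:1806.08304.
\bibitem{Johnstone} P.~T. Johnstone, \emph{Sketches of an Elephant: A Topos Theory Compendium}. Oxford University Press, 2002.
\end{thebibliography}

\appendices

\section{The Main Theorem}\label{app:main}
The proofs are given in logical order, starting with spans.

\begin{proof}[Proof of theorem~\ref{thm:span}]
\emph{Composition and tensor.} After rebracketing the witnesses, $T\circ(S\circ R)$ and $(T\circ S)\circ R$ are both
\[
\bigl[fx\wto{\chi x\cdot\chi y\cdot\chi z}gz\bigm| gx=fy,\ gy=fz\bigr].
\]
After reordering the witnesses and their weights, $(S\circ R)\otimes(S'\circ R')$ and $(S\otimes S')\circ(R\otimes R')$ are both
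\[
\bigl[(fx,fx')\wto{\chi x\cdot\chi x'\cdot\chi y\cdot\chi y'}(gy,gy')\bigm| gx=fy,\ gx'=fy'\bigr].
\]
Converse is by definition an involution preserving tensors, and swapping $x$ with $y$ gives $(S\circ R)^\circ=R^\circ\circ S^\circ$.

\emph{Graphs.} A witness of $v_\circ\circ R$ is a pair $(x,b)$ with $b=gx$, so $b$ can be dropped. This and its converse give the relabelling rule
\begin{equation}\label{eq:relabel}
\begin{aligned}
v_\circ\circ R&=\bigl[fx\wto{\chi x}vgx\bigr],\\
R\circ(u_\circ)^\circ&=\bigl[ufx\wto{\chi x}gx\bigr].
\end{aligned}
\end{equation}
Taking $u$ and $v$ to be identities gives the unit laws. Taking $R$ to be a graph gives $v_\circ\circ u_\circ=(vu)_\circ$. Also $u_\circ\otimes v_\circ=(u\times v)_\circ$ by definition. Thus $\Span$ is a category, $\otimes$ is a bifunctor, and graph is a functor taking $\times$ to $\otimes$. If $\theta$ is invertible, reindexing by $\theta$ gives $(\theta_\circ)^\circ=(\theta^{-1})_\circ$.

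\emph{Naturality.} Let $\theta$ be the associator, left unitor or symmetry of $\E$. By~\eqref{eq:relabel}, conjugating a span by $\theta_\circ$ applies $\theta$ to both legs. This turns $(R\otimes S)\otimes T$, $1_1\otimes R$ and $R\otimes S$ respectively into
\begin{gather*}
\bigl[(fx,(fy,fz))\wto{(\chi x\cdot\chi y)\cdot\chi z}(gx,(gy,gz))\bigr],\\
\bigl[fx\wto{k\cdot\chi x}gx\bigr],\qquad
\bigl[(fy,fx)\wto{\chi x\cdot\chi y}(gy,gx)\bigr].
\end{gather*}
Reindexed by $\theta$, these are $R\otimes(S\otimes T)$, $R$ and $S\otimes R$, by the associative, unit and commutative laws of $Q$. So $\theta_\circ$ is natural. The right unitor is the left unitor composed with the symmetry, so it is natural too.

\emph{Laws inherited from $\E$.} The symmetric monoidal coherence axioms, the cocommutative comonoid laws and the compatibility of the comonoids with tensors are graphs of equations that hold in any category with finite products. Taking converses gives the corresponding laws for the monoids.

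\emph{Frobenius and special laws.} We have $\delta=[a\to(a,a)]$ and $\mu=[(a,a)\to a]$. Hence
\[
\mu\circ\delta=\bigl[a\to b\bigm|(a,a)=(b,b)\bigr]=[a\to a]=1,
\]
and
\begin{align*}
(\mu\otimes1)\circ(1\otimes\delta)
&=\bigl[(a,b)\to(c,d)\bigm|(a,b,b)=(c,c,d)\bigr]\\
&=\bigl[(a,a)\to(a,a)\bigr]=\delta\circ\mu .
\end{align*}
The other Frobenius equation is the converse of this one.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:aspan}]
By remark~\ref{rem:eq} and theorem~\ref{thm:span}, it suffices to show that the four operations preserve algebraic spans: each required equation is then an equation between the underlying $Q$-spans.

The definition is symmetric in the two legs, which deals with converses. In the graph of a homomorphism, $\sigma(a_j)_j$ is a $\sigma$-combination of the witnesses $a_j$.

Let $R$ and $S$ be algebraic. Given pairs $(x_j,y_j)$, take $\sigma$-combinations $x$ of the $x_j$ and $y$ of the $y_j$. Then
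\[
\textstyle\prod_j(\chi x_j\cdot\chi y_j)=\prod_j\chi x_j\cdot\prod_j\chi y_j\leq\chi x\cdot\chi y ,
\]
so $(x,y)$ is a $\sigma$-combination of these pairs in $R\otimes S$. If the pairs are witnesses of $S\circ R$, then so is $(x,y)$, because
\[
gx=\sigma(gx_j)_j=\sigma(fy_j)_j=fy .
\]
The same inequality makes it a $\sigma$-combination there.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:V}]
Preservation of graphs and converses is immediate from the definitions, and preservation of tensors is~\eqref{eq:dist}. For composition, group the terms by their midpoint and apply~\eqref{eq:dist}:
\begin{align*}
&V(S\circ R)(a,c)\\
&\quad=\textstyle\bigvee\{\chi x\cdot\chi y\mid fx=a,\ gx=fy,\ gy=c\}\\
&\quad=\textstyle\bigvee_b\bigvee\{\chi x\cdot\chi y\mid fx=a,\ gx=b=fy,\ gy=c\}\\
&\quad=\textstyle\bigvee_b VR(a,b)\cdot VS(b,c).
\end{align*}
The join defining $V\widehat M(a,b)$ has the single term $M(a,b)$, so $V\widehat M=M$.

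If $M$ is algebraic, then $(\sigma(a_j)_j,\sigma(b_j)_j)$ is a $\sigma$-combination of the witnesses $(a_j,b_j)$ of $\widehat M$. Finally, let $R$ be algebraic. By~\eqref{eq:dist}, $\prod_jVR(a_j,b_j)$ is the join of the products $\prod_j\chi x_j$ over all tuples with $fx_j=a_j$ and $gx_j=b_j$. Each such tuple has a $\sigma$-combination $x$, and
\[
\textstyle\prod_j\chi x_j\leq\chi x\leq VR\bigl(\sigma(a_j)_j,\sigma(b_j)_j\bigr).
\]
The join therefore satisfies the same bound.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:rel}]
By proposition~\ref{prop:V}, $V$ maps the algebraic spans onto the algebraic relations and preserves the four operations. So algebraic relations are closed under these operations. To prove any equation of remark~\ref{rem:eq} for relations $M_1,\dots,M_r$, apply $V$ to the same equation for $\widehat M_1,\dots,\widehat M_r$, which holds by theorem~\ref{thm:aspan}.
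\end{proof}

\section{Order and Change of Parameters}

\begin{proof}[Proof of theorem~\ref{thm:order}]
Monomorphisms include isomorphisms and are closed under composition, so $\subseteq$ is a well defined preorder on spans. The pointwise order on relations is a partial order because the order on $Q$ is.

Suppose $m$ shows $R\subseteq R'$ and $n$ shows $S\subseteq S'$. Then $m$ also serves for the converses, and $m\times n$ for the tensors. Since $m\times n$ preserves the equation $gx=fy$, it restricts to a monomorphism that serves for the composites. Each term of $VR(a,b)$ lies below a term of $VR'(a,b)$, so $V$ is monotone. Finally, $M\leq N$ implies $\widehat M\subseteq\widehat N$, so applying $V$ shows that the operations on relations are monotone.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:change}]
\emph{The classes.} The affine and relevant inequalities hold for the weight $k$, and pass to products of weights. So each class of spans is closed under the four operations. By~\eqref{eq:dist}, a product of two entries of $VR$ is a join of terms $\chi x\cdot\chi x'$. If $R$ is affine, each term lies below the first entry. If $R$ is relevant and the two entries are at the same position, the terms with $x=x'$ show that the product lies above that entry. Hence $V$ maps each class of spans onto the corresponding class of relations, and the proofs of theorems~\ref{thm:aspan} and~\ref{thm:rel} apply.

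\emph{The functors on spans are well defined.} Both $h^*$ and $L^*$ preserve algebraic spans and their classes, since $h$ is a monotone homomorphism and $L$ preserves valid formulas. For $i^*$, let $\tau$ be a term whose $j$th variable occurs $e_j$ times, and let $x_1,\dots,x_n$ be witnesses of an algebraic span $R$. There is a witness $x$ with
\[
fx=\tau(fx_j)_j,\quad gx=\tau(gx_j)_j,\quad\textstyle\prod_j(\chi x_j)^{e_j}\leq\chi x .
\]
This follows by induction on $\tau$. For the $j$th variable take $x_j$, and for $\sigma(\tau_1,\dots,\tau_r)$ take a $\sigma$-combination of the witnesses for $\tau_1,\dots,\tau_r$. If $R$ is relevant, exponents above $1$ can be lowered to $1$. If $R$ is affine, exponents $0$ can be raised to $1$, since $\chi x\cdot\chi x_j\leq\chi x$. So when $\tau$ and $R$ lie in the chosen class, $x$ is a $\tau$-combination, as required.

\emph{Their properties.} The operations on spans involve only finite limits and the monoid structure. So $h^*$ and $i^*$ preserve all four, and $L^*$ preserves composition, converse and graphs. The span $L^*(R\otimes S)$ is a reindexing of $L^*R\otimes L^*S$ with $\kappa$ applied to both legs. By~\eqref{eq:relabel}, $\kappa_\circ$ is therefore natural. Together with the graph of $1\cong L1$, it inherits its coherence laws from $L$. The three functors are monotone, since $h$ is monotone and $L$ preserves monomorphisms and inequalities. Functoriality in $h,i,L$ and the three displayed equations can be read off from the definitions. For the last equation, note that a functor preserving products respects the evaluation of terms.

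\emph{Relations.} Each of the three maps commutes with $V$: $h$ preserves joins, $i^*$ leaves spans and relations unchanged, and $L$ preserves the term defining $V$. If $F$ is any of them, then $FM=V(F\widehat M)$. So $F$ is well defined and monotone on relations, and each equation just proved for spans passes to relations by applying $V$.
\end{proof}

\end{document}
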